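\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{example}{{\sc Example}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1:}}
\newcommand{\qed}{\hfill$\blacksquare$}

\title{\textbf{\large Bundling Two I.I.D. Objects:\\ a tight two-thirds revenue guarantee}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a monopolist who sells two objects to a buyer with additive, i.i.d.\ values earns at least two-thirds of the optimal revenue by posting one price for the bundle. The distribution of values is arbitrary and the optimal mechanism may use lotteries. The constant matches an example of Hart and Nisan (2017) and closes the gap that they left open. The best guarantee that follows from earlier work is about $0.521$.
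\end{abstract}

\section{Introduction}

We consider a seller of two objects who faces a single buyer. The buyer's values are private, additive, and drawn independently from one distribution. An optimal mechanism for this problem may require lotteries, and its form is unknown in general. A simple alternative is to offer only the bundle of both objects at a posted price. We ask what fraction of the optimal revenue this guarantees.

Hart and Nisan (2017) gave a two-point distribution for which the fraction is $2/3$. They also proved a guarantee of $\frac23\cdot\frac{e}{e+1}\approx0.487$, and left the exact value open. We show that their example is the worst case: for every distribution, the optimal revenue is at most $3/2$ times the revenue from bundling. No regularity, boundedness or moment condition is imposed.

The known guarantees are products of two ratios. Bundling is compared with separate selling, and separate selling with the optimum. Both ratios are now known exactly, and their product cannot be improved in this way. The loss arises because their worst cases are very different distributions. A tight result must show that when bundling does badly against separate selling, no mechanism does much better than separate selling.

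Our proof works with symmetric mechanisms. Such a mechanism is {\sl rank preserving}: the more valuable object is allocated with the higher probability. Hence the buyer's utility increases when his two values are spread apart with their sum held fixed. This bounds the gain from selling the objects jointly by a convolution of tail probabilities. That bound is enough when the monopoly revenue from one object is at most $0.61$ times the bundling revenue.

For the remaining distributions we split values at the monopoly price. The seller gains by selling an object to a type who has one high value and one low value, but she must then leave a rent to types with two high values. Accounting for this rent separates her problem into three choices of a single price. We bound each of them using the restrictions that the bundling revenue places on the distribution.

The comparison of simple and optimal mechanisms that we follow is due to Hart and Nisan (2017). For two i.i.d.\ objects, Giannakopoulos and Hahn (2026) show that the worst-case ratio of optimal to separate revenue is $1+W(1/e)\approx1.2785$, where $W$ is the Lambert function. Together with Hart and Nisan's factor of $3/2$ between separate selling and bundling, this yields the guarantee of $0.521$. For any number of i.i.d.\ objects, Li and Yao (2013) obtain a constant guarantee for bundling, Giannakopoulos and Hahn (2026) obtain $0.4$, and Kupfer (2016) finds the exact guarantee relative to separate selling. Huang (2026) proves a guarantee of $1/2$ for independent regular values.

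Several of our tools come from this literature. Treating one object as a one-dimensional pricing problem, given the value of the other, follows Hart and Nisan (2017). Lemma~\ref{le:cap} sharpens the two-object case of the capped revenue inequality of Giannakopoulos and Hahn (2026). The accounting of rents is in the spirit of the dual flows of Cai, Devanur and Weinberg (2016). The restriction to symmetric mechanisms appears in Pavlov (2011), and we take the rank-preserving property from Bikhchandani and Mishra (2022).

Section~\ref{se:model} sets up the model, and Section~\ref{se:main} states the result. Section~\ref{se:high} develops the bound for the harder class of distributions. Section~\ref{se:disc} concludes. Proofs are collected in the appendix.

\section{The model}\label{se:model}

The buyer's values $X,Y\ge0$ are i.i.d., and $G(t):=\Pr[X\ge t]$. A {\bf mechanism} is an allocation rule $q:\mathbb R_+^2\to[0,1]^2$ together with a measurable payment rule $p$. The utility of type $(x,y)$ is
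\[
u(x,y):=xq_1(x,y)+yq_2(x,y)-p(x,y).
\]
All mechanisms are incentive compatible (IC) and individually rational. Thus $u$ is nonnegative and convex, and $q$ is a subgradient of $u$. Let $\Rev$ be the supremum of $\E\,p(X,Y)$ over mechanisms. The {\bf bundling revenue} and the {\bf monopoly revenue} from one object are
\[
B:=\sup_{t\ge0}\,t\Pr[X+Y\ge t],\qquad r:=\sup_{t\ge0}\,tG(t).
\]
We assume $0<B<\infty$, as there is nothing to prove otherwise.

\subsection{Symmetric Mechanisms and Random Prices}\label{se:sym}

A mechanism is {\bf symmetric} if $q_1(x,y)=q_2(y,x)$ and $p(x,y)=p(y,x)$. The first two assertions below are the two-object case of Proposition~1 and Theorem~1 of Bikhchandani and Mishra (2022). We include the short proof because our distributions may have atoms.

\begin{lemma}\label{le:sym}
Every mechanism earns the same revenue as some symmetric mechanism. In a symmetric mechanism, $q_1(x,y)\ge q_2(x,y)$ whenever $x\ge y$. Consequently, $u(x,y)\le u(x+y-a,a)$ whenever $x,y\ge a\ge0$.
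\end{lemma}

From now on, fix a symmetric mechanism. For each $y$, the function $u(\cdot,y)$ is convex with slopes in $[0,1]$. Let $\pi_y$ be the probability measure on $[0,\infty]$ for which $\pi_y[0,x]$ is the right derivative of $u(\cdot,y)$ at $x$. We interpret $\pi_y$ as a {\bf random price} for one object when the other has value $y$. Then
\begin{equation}\label{eq:rep}
u(x,y)=u(0,y)+\int(x-t)^+\,\pi_y(dt),
\end{equation}
with $q_1(x,y)\le\pi_y[0,x]$ and $q_2(x,y)\le\pi_x[0,y]$. Hence
\begin{equation}\label{eq:row}
xq_1(x,y)-u(x,y)\le\int t\,\one\{t\le x\}\,\pi_y(dt)-u(0,y).
\end{equation}
For $a>0$ and $\tau\ge0$, define
\begin{align*}
\sigma_a(x,y)&:=\int\max\{t,x\wedge a\}\,\one\{t\le x\}\,\pi_y(dt),\\
\omega(x,y;\tau)&:=\text{the length of }\{s\in[0,\tau]:s<x,\ \tau-s<y\}.
\end{align*}
Note that $\omega(x,y;\infty)=0$.

\begin{lemma}\label{le:cap}
For every $a>0$ and every type $(x,y)$,
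\[
p(x,y)\le\sigma_a(x,y)+\sigma_a(y,x)+\one\{x,y\ge a\}\Big[\int\omega\big(x-a,y-a;(t-a)^+\big)\pi_a(dt)-u(a,a)\Big].
\]
\end{lemma}

The first two terms are revenues from one-object problems. The last term bounds the gain from selling the objects jointly.

\section{The Revenue Guarantee of Bundling}\label{se:main}

\begin{theorem}\label{th:main}
For every distribution of two i.i.d.\ values, $\Rev\le\frac32B$. The constant $\frac32$ cannot be lowered.
\end{theorem}

The second assertion follows from an example of Hart and Nisan (2017).

\begin{example}\label{ex:hn}{\em
Let $X$ equal $1$ with probability $2/3$ and $0$ otherwise. A price of $1$ for each object earns $4/3$. The bundle prices $1$ and $2$ each earn $8/9$, and no bundle price earns more.\qed}
\end{example}

The first assertion is the combination of the next two propositions.

\begin{prop}\label{pr:low}
If $r\le0.61B$, then $\Rev\le\frac32B$.
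\end{prop}

\begin{prop}\label{pr:high}
If $r>0.61B$, then $\Rev\le\frac32B$.
\end{prop}

Proposition~\ref{pr:low} follows quickly from Lemma~\ref{le:cap}. Proposition~\ref{pr:high} covers Example~\ref{ex:hn}, where $r=0.75B$, so its proof must be exact there. We turn to it next.

\section{Distributions with High Monopoly Revenue}\label{se:high}

Assume $r>0.61B$ throughout this section. A bundle price of $t$ sells whenever one value is at least $t$. Therefore
\begin{equation}\label{eq:tail}
tG(t)\,(2-G(t))\le B.
\end{equation}
It follows that $\limsup_{t\to\infty}tG(t)\le B/2<r$. As $tG(t)$ is upper semicontinuous, a monopoly price exists. Choose units so that it equals $1$, and let $g:=G(1)=r$. The bundle price $2$ gives $2g^2\le B<1.64g$, so $g<1$.

\subsection{Restrictions on the Distribution}

Let $h$ be distributed as $X$ given $X\ge1$, and $\ell$ as $X$ given $X<1$. We call these {\bf high} and {\bf low} values. They are independent, and primes denote independent copies. Put
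\[
A:=\frac{2(1-g)}{g},\qquad Q:=\frac{B}{g^2},\qquad b:=\frac Bg=\frac{2Q}{A+2},\qquad\delta:=Q-A-1.
\]
Types with two, one and no high values have probabilities $g^2$ times $1$, $A$ and $A^2/4$. Our goal is to show that $\E\,p(X,Y)/g^2\le3Q/2$.

For high values, define
\begin{gather*}
z(t):=\Pr[h\ge t],\qquad H:=\int_1^2z,\\
\varepsilon:=\Pr[h>2],\qquad\eta:=A\varepsilon,\qquad k:=\frac{b}{2-g\varepsilon}.
\end{gather*}
For low values, define
\begin{gather*}
\phi(t):=\Pr[\ell<t],\qquad\Lambda(t):=A\Pr[\ell\ge t],\qquad m:=\Lambda(2/3),\\
e(t):=\E(\ell-t)^+,\qquad\bar\ell:=\E\,\ell.
\end{gather*}

\begin{lemma}\label{le:res}
\begin{enumerate}
\item[(i)] For $s\in[0,1]$,
\begin{gather}
1+A\Pr[h+\ell\ge1+s]+\tfrac{A^2}4\Pr[\ell+\ell'\ge1+s]\le\frac Q{1+s},\label{eq:bun}\\
1+\eta+(1-\varepsilon)\Lambda(s)\le\frac Q{1+s}.\label{eq:bun2}
\end{gather}
\item[(ii)] We have $tz(t)\le1$ for $t\ge1$, and $tz(t)\le k$ for $t>2$. Also, $\Lambda(t)\le2(1-t)/t$ for $0<t<1$.
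\item[(iii)] The parameters satisfy
\begin{gather*}
\max\{A+1,\,2+2\eta\}\le Q<0.82(A+2)<4.556,\qquad0.439<A<3.556,\\
\tfrac43\le b<1.64,\qquad\tfrac b2\le k\le0.895,\qquad\eta<1.28,\\
\varepsilon\le0.41-\frac{0.18}A\le\frac A4,\qquad\varepsilon\le\frac34-\frac1{4(b-1)}<0.36.
\end{gather*}
\item[(iv)] $m\le1$, $\ m\le0.6Q-1$, and $m^2/4\le\delta$.
\item[(v)] $(1-H)(1-\bar\ell)\ge1-b^2/4$.
\end{enumerate}
\end{lemma}

Part (v) says that high values and low values cannot both be large on average. If they were, a bundle price between $1$ and $2$ would earn more than $B$.

\subsection{A Bound on Revenue}

By Lemma~\ref{le:cap} with $a=1$, the gain from joint sales to two high values is governed by
\[
K(\tau):=\int_0^\tau z(1+s)\,z(1+\tau-s)\,ds.
\]
We replace $K$ by a concave majorant. Let $L:=\max\{H-0.3\varepsilon,\ k^2/2\}$. Let $\zeta:=z-\varepsilon(1-z)$ on $[1,2]$ and $\zeta:=z^2$ on $(2,\infty)$. Define $\Psi(t):=t$ for $t\le1$, and
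\[
\Psi(t):=1+\min\Big\{L,\int_1^t\zeta\Big\}\qquad\text{for }t\ge1.
\]

\begin{lemma}\label{le:psi}
For all $\tau\ge0$, $K(\tau)\le\Psi(1+\tau)-1$. Moreover, $\Psi(t)=\int(x\wedge t)\,\nu(dx)$ for a probability measure $\nu$ on $[1,\infty)$. On $[1,2]$, this measure is at least $1+\varepsilon$ times the law of $h$.
\end{lemma}

We can now separate the seller's problem. With the convention that $tz(t)=0$ at $t=\infty$, define
\begin{align*}
V(t)&:=\max\{t,1\}\,z(t),&&t\in[0,\infty],\\
R(t)&:=\Psi(t)+Atz(t)+\tfrac A2\,t\Lambda(t)+\tfrac{A^2}4e(t),&&t\in[0,\infty],\\
C(t)&:=t\big[1+\eta+(1-\varepsilon)\Lambda(t)\big]+(A+1)e(t)+\varepsilon^2\!\int_t^1\!\phi-\eta\!\int_0^t\!\phi,&&t\in[0,1].
\end{align*}

\begin{prop}\label{pr:bound}
Every symmetric mechanism satisfies
\begin{equation}\label{eq:bound}
\frac{\E\,p(X,Y)}{g^2}\le\E\int(2V-2)\,d\pi_h+\E\int R\,d\pi_\ell+\sup_{t\in[0,1]}C(t).
\end{equation}
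\end{prop}

The first term is at most zero, since $V\le1$. We may think of $R(t)$ as the revenue from a first object sold at price $t$, and of $C(t)$ as the revenue from a second object, net of rents. In Example~\ref{ex:hn}, $R(1)=Q$ and $C(1)=Q/2$.

\subsection{Estimates}

The next two lemmas show that $R$ is not much above $Q$ and that $C$ is not much above $Q/2$. Let
\begin{gather*}
f(m):=2\ln\Big(1+\frac m2\Big)-\frac{2m}3,\qquad\Delta:=\Big[\Big(1+\frac1A\Big)f(m)-0.14\Big]^+,\\
\Gamma:=\max\Big\{H+1-b+\frac\eta{10},\ -0.098+\frac\eta7\Big\}.
\end{gather*}

\begin{lemma}\label{le:R}
\begin{enumerate}
\item[(i)] $\Delta\le0.091$, and $R(t)\le Q-\Delta$ for all $t\le2$.
\item[(ii)] $1+L+Ak\le Q+\Gamma$. For $t>2$ we have $R(t)\le1+L+Ak$, and for finite $t>2$ we have $R(t)\le1+L+A\min\{\varepsilon t,k\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:C}
Let $t\in[0,1]$ and $v:=1-t$. Then
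\begin{enumerate}
\item[(i)] $C(t)\le Q/2+\Delta-\eta/7$;
\item[(ii)] $Q/2-C(t)\ge Q\big(\frac{v^2}8+(\frac14-\bar\ell)v\big)-\varepsilon^2v+\eta(1-\bar\ell)(1-v)$.
\end{enumerate}
\end{lemma}

The excess $\Delta$ in Lemma~\ref{le:C}(i) is exactly offset by Lemma~\ref{le:R}(i). This disposes of prices $t\le2$. Higher prices are handled according to the size of $\bar\ell$. If $\bar\ell$ is large, then $H$ is small by Lemma~\ref{le:res}(v), and so is $\Gamma$. If $\bar\ell$ is small, we use one further incentive constraint: the random prices $\pi_\ell$ and $\pi_h$ must agree approximately in their far tails.

\section{Discussion}\label{se:disc}

Theorem~\ref{th:main} shows that, for two i.i.d.\ objects, the worst case for bundling is already attained against separate selling. Mixed bundling and lotteries raise revenue for many distributions, but they do not lower the guarantee.

We do not know whether this remains true with more objects. Over all numbers of i.i.d.\ objects, the worst-case ratio of optimal to bundling revenue is at least about $1.787$ (Kupfer, 2016) and at most $2.5$ (Giannakopoulos and Hahn, 2026). Rank preservation holds for any number of objects, but our reduction of the joint gain to a one-dimensional problem is specific to two.

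\appendix
\section{Omitted Proofs}

Two elementary facts are used repeatedly. The first is {\sl Chebyshev's integral inequality}: the average over an interval of the product of a nonincreasing and a nondecreasing function is at most the product of their averages. The second is
\begin{equation}\label{eq:W}
\ln y\le0.2785\,(1+y)\qquad\text{for all }y>0,
\end{equation}
which follows from the tangent to $\ln y$ at $y=3.591$.

\subsection{Proofs of Section~\ref{se:sym}}

\pf{Lemma~\ref{le:sym}}
Average the mechanism with its mirror image. This preserves IC, individual rationality and revenue, and gives a symmetric mechanism.

In a symmetric mechanism, the constraint that $(x,y)$ does not report $(y,x)$ reads $(x-y)(q_1(x,y)-q_2(x,y))\ge0$. Also $q_1(x,x)=q_2(x,x)$. For $x\ge y\ge a$, IC now gives
\[
u(x+y-a,a)\ge u(x,y)+(y-a)\big(q_1(x,y)-q_2(x,y)\big)\ge u(x,y).
\]
The case $y\ge x$ follows by symmetry.\qed

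\pf{Lemma~\ref{le:cap}}
By \eqref{eq:rep} and \eqref{eq:row}, $xq_1-u\le\sigma_a(x,y)-u(x\wedge a,y)$. The same holds for the second object. Since $p=(xq_1-u)+(yq_2-u)+u$,
\[
p(x,y)\le\sigma_a(x,y)+\sigma_a(y,x)+\big[u(x,y)-u(x\wedge a,y)-u(x,y\wedge a)\big].
\]
If $x<a$ or $y<a$, the bracket is nonpositive. If $x,y\ge a$, then by Lemma~\ref{le:sym} it is at most $u(x+y-a,a)-u(x,a)-u(y,a)$. For $w\ge0$, \eqref{eq:rep} gives
\[
u(a+w,a)=u(a,a)+\int\big(w-(t-a)^+\big)^+\pi_a(dt).
\]
The lemma follows from the identity
\[
(w+w'-\tau)^+-(w-\tau)^+-(w'-\tau)^+=\omega(w,w';\tau),\qquad w,w'\ge0.\tag*{$\blacksquare$}
\]

\subsection{Proofs of Section~\ref{se:main}}

The proof of Proposition~\ref{pr:high} is given at the end of the appendix.

\pf{Proposition~\ref{pr:low}}
Normalize $B=1$. If $\E X\le0.61$, then $\Rev\le2\E X\le1.22$. Otherwise choose $a$ with $\E[X\wedge a]=0.61$. Then $a\ge0.61$.

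The expectation of $\max\{t,X\wedge a\}\one\{t\le X\}$ is at most $\E[X\wedge a]$ if $t\le a$, and at most $r$ if $t>a$. Hence Lemma~\ref{le:cap} gives
\[
\Rev\le1.22+\sup_\tau K_a(\tau),\qquad K_a(\tau):=\int_0^\tau G(a+s)\,G(a+\tau-s)\,ds.
\]
We show that $K_a(\tau)\le0.28$.

Suppose $a\ge0.75$. Use $G(t)\le0.61/t$ and \eqref{eq:W} with $y=1+\tau/a$:
\[
K_a(\tau)\le\frac{2(0.61)^2}a\cdot\frac{\ln y}{1+y}<0.277.
\]

Suppose $a<0.75$. Chebyshev's inequality gives $K_a(\tau)\le M^2/\tau$, where $M:=\int_a^{a+\tau}G\le\tau$. So we may assume $\tau\ge0.28$. With $c=a+\tau$,
\[
2\E[X\wedge c]\le\E[(X+Y)\wedge2c]\le\int_0^{2c}\min\{1,1/t\}\,dt=1+\ln(2c).
\]
Thus $M\le\frac12\ln(1.5+2\tau)-0.11$. The function
\[
\sqrt{0.28\tau}-\tfrac12\ln(1.5+2\tau)+0.11
\]
has a local maximum at $\tau=9/28$, a local minimum at $\tau=7/4$, and no other critical point. It exceeds $0.028$ at $\tau=0.28$ and $0.005$ at $\tau=7/4$. Hence $M^2\le0.28\tau$.\qed

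\subsection{Proofs of Section~\ref{se:high}}

\pf{Lemma~\ref{le:res}}
(i) Inequality \eqref{eq:bun} says that the bundle price $1+s$ earns at most $B$. The event $h+\ell\ge1+s$ occurs if $h>2$ or $\ell\ge s$. This gives \eqref{eq:bun2}.

(ii) The monopoly price is $1$, so $tG(t)\le g$. For $t\ge1$, $G(t)=gz(t)$. For $t<1$, $G(t)=g(1+\Lambda(t)/2)$. For $t>2$, use \eqref{eq:tail} and $G(t)\le g\varepsilon$.

(iii) Taking $s=0$ and $s=1$ in (i) gives $Q\ge A+1$ and $Q\ge2+2\eta$. The assumption $r>0.61B$ gives $b<1.64$, that is, $Q<0.82(A+2)$. The bounds on $A$, $Q$ and $\eta$ follow, as does $\varepsilon\le0.41-0.18/A$. This is at most $A/4$ by the arithmetic--geometric mean inequality.

In terms of $b$, the two lower bounds on $Q$ are $b\ge2-g$ and $b\ge2g+4(1-g)\varepsilon$. Hence $b\ge4/3$ and
\[
\varepsilon\le\frac12-\frac{2-b}{4(1-g)}\le\frac34-\frac1{4(b-1)}.
\]
Finally, with $y=1-g$,
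\[
g\varepsilon\le\frac{g(0.82-g)}{2(1-g)}=\frac12\Big(1.18-y-\frac{0.18}y\Big)<0.166.
\]
So $k\le1.64/1.834<0.895$.

(iv) Use (ii) at $t=2/3$, \eqref{eq:bun2} at $s=2/3$, and \eqref{eq:bun} at $s=0$, respectively.

(v) Let $P(s):=(Q/(1+s)-1)/A$. By \eqref{eq:bun}, $\E\min\{h-1+\ell,1\}\le\int_0^1\min\{1,P\}$. Since $P\ge1$ on $(-1,0]$, this is at most $s_0+\int_{s_0}^1P$ for every $s_0\in(-1,1)$. Take $1+s_0=b^2/2$. Using $2\ln(2/b)\le2/b-b/2$ and $Q=b(A+2)/2$,
\[
A\int_{s_0}^1P=2Q\ln\frac2b-2\Big(1-\frac{b^2}4\Big)\le A\Big(1-\frac{b^2}4\Big).
\]
Hence $\E\min\{h-1+\ell,1\}\le b^2/4$. Let $w:=\min\{h-1,1\}$, which has mean $H$. Then $\min\{h-1+\ell,1\}\ge1-(1-w)(1-\ell)$, and independence gives (v).\qed

\pf{Lemma~\ref{le:psi}}
By Lemma~\ref{le:res}(v), $H\le b^2/4\le\min\{k,0.6724\}$. So $\int_1^2\zeta=H-\varepsilon(1-H)\le L$. The function $\zeta$ is nonincreasing and satisfies $z^2\le\zeta\le z$. Thus $\Psi$ is concave and bounded. Define $\nu$ by letting $\nu(t,\infty)$ be the right derivative of $\Psi$ at $t$. This derivative equals $(1+\varepsilon)\Pr[h>t]-\varepsilon$ on $[1,2)$ and is at most $\varepsilon^2$ at $2$. The assertions about $\nu$ follow.

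By the Cauchy--Schwarz inequality, $K(\tau)\le\int_1^{1+\tau}z^2\le\int_1^{1+\tau}\zeta$. It remains to show that $K(\tau)\le L$ for $\tau>1$. As $0.3\varepsilon<0.11$, it suffices to prove
\begin{equation}\label{eq:K}
K(\tau)\le\max\{k^2/2,\ H-0.11\}.
\end{equation}
Note that $k^2/2\le0.58k-0.11$ for all $k\in[2/3,0.895]$.

Let $1<\tau\le2$. Chebyshev's inequality and $\ln\frac{1+\tau}2\le\sqrt\tau-1$ give
\[
K(\tau)\le\frac1\tau\Big(H+k\ln\frac{1+\tau}2\Big)^2\le\Big(k-\frac{k-H}{\sqrt2}\Big)^2.
\]
The last expression is increasing and convex in $H$. It is less than $k^2/2$ at $H=0.58k$, and less than $0.545$ at $H=0.6724$. So it is at most $H-0.11$ between these two points, and \eqref{eq:K} holds.

Let $\tau\ge2$. Split the integral defining $K$ at $1$ and $\tau-1$. Use $z(t)\le k/t$ for $t>2$, and apply Chebyshev's inequality to the two outer pieces:
\[
K(\tau)\le2Hk\ln\Big(1+\frac1\tau\Big)+\frac{2k^2\ln(\tau/2)}{\tau+2}.
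\]
The right side has slope between $0$ and $1$ in $H$. So \eqref{eq:K} follows if it is at most $k^2/2$ when $H=0.58k$, that is, if
\[
F(\tau):=1.16\ln\Big(1+\frac1\tau\Big)+\frac{2\ln(\tau/2)}{\tau+2}\le\frac12.
\]
For $\tau\ge5$, \eqref{eq:W} gives $F\le0.212+0.2785$. On $[2,5]$,
\[
\tau^2(\tau+2)^2F''(\tau)\le1.16(2\tau+5)-(6\tau+4)+\frac{4\tau^2\ln(\tau/2)}{\tau+2}\le1.8-1.06\tau<0.
\]
So $F$ is concave there. As $F(3.2)<0.497$ and $|F'(3.2)|<0.001$, we have $F<1/2$ on $[2,5]$.\qed

\pf{Proposition~\ref{pr:bound}}
We bound the three groups of types in turn.

{\sl Two high values.} Lemma~\ref{le:cap} with $a=1$ and Lemma~\ref{le:psi} give
\[
\E\,p(h,h')\le2\,\E\int V\,d\pi_h+\int\big(\Psi(t)-t\wedge1\big)\pi_1(dt)-u(1,1).
\]
By \eqref{eq:rep}, $\int(x\wedge t)\,\pi_y(dt)=x-u(x,y)+u(0,y)$. So the last two terms add up to $\int(x-u(x,1))\,\nu(dx)-1$. The same identity with $y=\ell$ shows that this is at most
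\[
\E\int\Psi\,d\pi_\ell-\int\E\big[u(x,1)-u(x,\ell)\big]\,\nu(dx)-1.
\]
Let $\rho(t):=\int_t^1\phi$ for $t\le1$, and $\rho(t):=0$ for $t>1$. By symmetry and \eqref{eq:rep}, $\E[u(x,1)-u(x,\ell)]=\int\rho\,d\pi_x\ge0$. The lower bound on $\nu$ in Lemma~\ref{le:psi} now yields
\[
\E\,p(h,h')\le\E\int(2V-2)\,d\pi_h+\E\int\Psi\,d\pi_\ell+1-(1+\varepsilon)\,\E\Big[\one\{h\le2\}\int\rho\,d\pi_h\Big].
\]

{\sl One high value.} By \eqref{eq:row} and $q_2(h,\ell)\le\pi_h[0,\ell]$,
\[
\E\,p(h,\ell)\le\E\int tz(t)\,\pi_\ell(dt)+\E\int\E[\ell\,\one\{\ell\ge t\}]\,\pi_h(dt).
\]

{\sl No high value.} Apply \eqref{eq:row} to both objects, and \eqref{eq:rep} to the remaining term $u(\ell',\ell)$:
\[
\E\,p(\ell',\ell)\le\E\int\big(2t\Pr[\ell\ge t]+e(t)\big)\pi_\ell(dt).
\]

Add the three bounds with weights $1$, $A$ and $A^2/4$. The integrand of $\pi_\ell$ is $R$. The terms not yet listed in \eqref{eq:bound} are at most
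\[
1+\eta\bar\ell+(1-\varepsilon)\sup_{t\in[0,1]}\big[t\Lambda(t)+Ae(t)-(1+\varepsilon)\rho(t)\big].
\]
Here prices above $1$ contribute zero, as does $t=1$. Substituting $\rho(t)=1-t-e(t)$ and $\bar\ell=t-\int_0^t\phi+e(t)$ turns this expression into $\sup C$.\qed

\pf{Lemma~\ref{le:R}}
(i) {\sc Step 1: $\Delta\le0.091$.} The function $f$ is increasing and concave on $[0,1]$, with $f(m)\le m/3$. Let $\mu:=m/(1+m)$. From $\ln(1+y)\le y(6+y)/(6+4y)$ we get
\begin{equation}\label{eq:f}
f(m)\le\frac{m(12-5m)}{36+12m}\le0.345\,\mu,
\end{equation}
where the second inequality is equivalent to $5m^2-2.86m+0.42\ge0$. By Lemma~\ref{le:res}, $m\le0.492A-0.016$. We show that $(1+1/A)f(m)\le0.231$.
\begin{itemize}
\item If $A\le1$, then $\mu\le A/(A+2)$, and \eqref{eq:f} gives the bound $0.23$.
\item If $1\le A\le1.7$, the tangent at $2/3$ gives $f(m)\le0.0754+m/12\le0.0741+0.041A$. The product with $1+1/A$ is convex in $A$ and is below $0.231$ at both ends.
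\item If $A\ge1.7$, use $f(m)\le f(1)<0.1443$.
\end{itemize}

{\sc Step 2: $\Delta\le U:=m^2/4+\mu(\delta-m^2/4)$.} If $m\le0.1$, then $\Delta=0$, because $1+1/A<3.28$. Otherwise let $A_1:=(5m+2)/3-m^2/4\ge0.83$. Lemma~\ref{le:res}(iv) gives $\delta-m^2/4\ge(A_1-A)^+$. Since $AA_1>0.345$ and $1+A_1\le\frac53(1+m)$, inequality \eqref{eq:f} gives
\[
\Big(1+\frac1A\Big)f(m)\le0.345\,\mu\Big(1+\frac1{A_1}\Big)+\mu(A_1-A)^+\le\frac{0.575\,m}{A_1}+\mu\Big(\delta-\frac{m^2}4\Big).
\]
It remains to check that the quartic $(0.14+m^2/4)A_1-0.575m$ is nonnegative. It is convex on $[0,1]$. At $m=0.44$ its value exceeds $0.0016$ and its derivative lies in $(-0.006,0)$. At $m=0.45$ its derivative is positive. So its minimum exceeds $0.0015$.

{\sc Step 3: prices below $1$.} For $t<1$,
\[
R(t)=t+At\Big(1+\frac{\Lambda(t)}2\Big)+\frac A4\int_t^1\Lambda.
\]
We show that $R(t)\le A+1$. This suffices, since $A+1=Q-\delta\le Q-U$.

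If $t\ge0.4$, Lemma~\ref{le:res}(ii) gives $t(1+\Lambda(t)/2)\le1$ and
\[
\frac A4\int_t^1\Lambda\le\frac A2(1-t)\Big(\frac{-\ln t}{1-t}-1\Big)\le1.778\cdot0.528\,(1-t)\le1-t.
\]
If $t<0.4$, the last display at $0.4$ gives $R(t)\le1+At+A\Lambda(t)(0.1+t/4)$. By \eqref{eq:bun2} and $(0.1+t/4)/(1+t)\le1/7$,
\[
\Lambda(t)(0.1+t/4)\le Q/7-0.1-t/4\le1-t.
\]

{\sc Step 4: prices $t=1+s\in[1,2]$.} Here $R(t)\le1+\ln t+Atz(t)$, so $Q-R(t)\ge\delta-s$. In \eqref{eq:bun}, use $A\Pr[h+\ell\ge t]\ge Az(t)+(1-z(t))\Lambda(s)$ and $t(1-z(t))\ge s$. This gives
\[
Q-R(t)\ge s-\ln(1+s)+s\Lambda(s)+\tfrac{A^2}4\Pr[\ell+\ell'\ge t].
\]
\begin{itemize}
\item If $s\le1/3$, then $Q-R(t)\ge\max\{\delta-s,\ sm+m^2/4\}$. The average of these two numbers with weights $\mu$ and $1-\mu$ is $U$.
\item If $1/3\le s\le2/3$, then $Q-R(t)\ge0.045+m/3$. This is at least $\Delta$: use Step~1 if $m\ge0.14$, and $f(m)\le m/3$ otherwise.
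\item If $s\ge2/3$, then $Q-R(t)\ge0.155>\Delta$.
\end{itemize}

(ii) The bounds on $R$ follow from $\Psi\le1+L$ and Lemma~\ref{le:res}(ii). The definition of $k$ gives
\[
1+L+Ak-Q=1+L-b+(1-g)k\varepsilon.
\]
Suppose $L=H-0.3\varepsilon$. We have $1-g=A/(A+2)$ and $0.895A/(A+2)-A/10<0.25$ for all $A>0$. So the right side is at most $H+1-b+\eta/10$.

Suppose $L=k^2/2$. As $k-b/2=gk\varepsilon/2$, we have $k^2\le b^2/4+gk^2\varepsilon$. Moreover,
\[
\frac{gk^2}2+(1-g)k-\frac A7\le0.895+\frac27-0.4944\,g-\frac2{7g}<0.43.
\]
So the right side is at most $1-b+b^2/8+0.43\varepsilon+\eta/7$. Put $y:=b-1\in[1/3,0.64]$. Use Lemma~\ref{le:res}(iii), and bound $y^2$ by its chord on this interval:
\begin{align*}
1-b+\frac{b^2}8+0.43\varepsilon&\le0.4475-0.75y+\frac{y^2}8-\frac{0.1075}y\\
&\le0.4209-0.6283y-\frac{0.1075}y<-0.098.\tag*{$\blacksquare$}
\end{align*}

\pf{Lemma~\ref{le:C}}
By \eqref{eq:bun2} and $\int_0^t\phi=t-\bar\ell+e(t)$,
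\begin{equation}\label{eq:C}
C(t)\le\frac Q2-\frac{Qv}{4-2v}+(A+1-\eta)e(t)+\varepsilon^2v-\eta(t-\bar\ell).
\end{equation}
Part (ii) follows from $e(t)\le v\bar\ell$, $A+1\le Q$, and $1/(4-2v)\ge1/4+v/8$.

For part (i), let $\xi:=Q/(A+1)\in[1,1.39]$, and define
\[
n(s):=\Big(1+\frac1A\Big)\Big(1-\frac\xi{1+s}\Big)^+,\qquad J:=\int_0^{2/3}n.
\]
Inequality \eqref{eq:bun2} says that $(1-\varepsilon)\phi\ge n$. By Lemma~\ref{le:res}(ii),
\begin{equation}\label{eq:med}
(A+1)\,e(2/3)\le\Big(1+\frac1A\Big)\int_{2/3}^1\min\Big\{m,\frac{2(1-s)}s\Big\}ds=\Big(1+\frac1A\Big)f(m)\le\Delta+0.14.
\end{equation}

{\sc Step 1.} We claim that
\begin{equation}\label{eq:J}
(A+1)(2/3-J)-Q/2\le-0.14.
\end{equation}
Let $\theta:=1/(A+1)$ and $N(\xi):=\frac53-\xi-\xi\ln\frac5{3\xi}$. Then $J=N(\xi)/(1-\theta)$, and \eqref{eq:J} is equivalent to
\[
N(\xi)\ge(1-\theta)\big(\tfrac23-\tfrac\xi2+0.14\,\theta\big).
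\]
Lemma~\ref{le:res}(iii) gives $\theta\ge\xi/0.82-1$. On this range the derivative of the right side in $\theta$ is at most $0.16\xi-0.24<0$. So we may take $\theta=\xi/0.82-1$.

Let $D(\xi)$ be the left side minus the right side. Then $D''(\xi)=1/\xi-0.803\ldots$, so $D$ is convex up to $\xi=1.245\ldots$ and concave afterwards. We have $D(1.1)>0.0012$ and $0<D'(1.1)<0.002$, so $D>0$ on the convex part of $[1,1.39]$. As $D(1.39)>0.003$, it is also positive on the concave part. This proves \eqref{eq:J}.

{\sc Step 2.} From \eqref{eq:J} and $Q<0.82(A+2)$ we get $(A+1)J\ge0.2566A-0.0134$. In particular $J\ge0.068$. Using $\varepsilon\le0.41-0.18/A$,
\begin{equation}\label{eq:a}
(A+1)J-\frac\varepsilon3-\frac A7\ge0.1137A+\frac{0.06}A-0.1501>0.
\end{equation}
Using $Q\ge2+2\eta$ and $\varepsilon^2\le\eta/4$,
\begin{equation}\label{eq:b}
-\frac Q{12}+\frac{\varepsilon^2}3-\eta J\le-\frac16-\eta\Big(\frac1{12}+0.068\Big)\le-0.14-\frac\eta7.
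\end{equation}

{\sc Step 3: $t\le2/3$.} Write $e(t)=\int_t^{2/3}(1-\phi)+e(2/3)$ in the definition of $C$. Use $(1-\varepsilon)\phi\ge n$ and $A+1-\varepsilon^2\ge(1-\varepsilon)(1+\varepsilon)(A+1)$. This gives
\[
C(t)\le T(t)+(A+1)e(2/3)+\varepsilon^2/3-\eta J,
\]
where
\[
T(t):=t\big(1+A-An(t)\big)+(A+1)\int_t^{2/3}(1-n)-\varepsilon\int_t^{2/3}n.
\]
The function $T$ is constant on $[0,\xi-1]$. Beyond $\xi-1$,
\[
T'(t)=\frac Q{(1+t)^2}-(A+1)+(A+1+\varepsilon)\,n(t).
\]
This is convex in $1/(1+t)$ and nonpositive at $t=\xi-1$. So $T'$ can change sign only from negative to positive, and $T\le\max\{T(0),T(2/3)\}$.

By \eqref{eq:J}, $T(0)\le Q/2-0.14-\varepsilon J$. Also $T(2/3)=2Q/5\le Q/2-Q/12$. Now \eqref{eq:med}, \eqref{eq:a} and \eqref{eq:b} give (i).

{\sc Step 4: $t\ge2/3$.} By convexity, $e(t)\le3v\,e(2/3)$. Use this and $1/(4-2v)\ge1/4$ in \eqref{eq:C}. The resulting bound on $C(t)-Q/2$ is affine in $t$, so we check its endpoints.

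At $t=1$ it equals $-\eta(1-\bar\ell)$, which is at most $-0.32\eta$ by Lemma~\ref{le:res}(v). At $t=2/3$ it equals
\[
-\frac Q{12}+(A+1)e(2/3)+\frac{\varepsilon^2}3-\eta\int_0^{2/3}\phi.
\]
As $\phi\ge n$, this is at most $\Delta-\eta/7$ by \eqref{eq:med} and \eqref{eq:b}.\qed

\pf{Proposition~\ref{pr:high}}
We show that the left side of \eqref{eq:bound} is at most $3Q/2$. Let $S:=Q/2-\sup C$. Lemmas~\ref{le:R}(i) and~\ref{le:C}(i) give $R(t)+\sup C\le3Q/2$ for $t\le2$. By Lemma~\ref{le:R}(ii), we are therefore done whenever $\Gamma\le S$.

We use the following consequences of Lemma~\ref{le:res}:
\[
H+1-b\le(2-b)\Big(1-\frac{2+b}{4(1-\bar\ell)}\Big),\qquad-0.098+\frac\eta7\le-0.043+\frac\eta{10}.
\]
We also use $\varepsilon^2\le\min\{\eta/4,\,0.13\}$, and the fact that the bound in Lemma~\ref{le:C}(ii) is decreasing in $\bar\ell$.

\medskip\noindent{\sc Case 1: $\bar\ell>0.3$.} Here $H+1-b\le-(2-b)(b-0.8)/2.8\le-0.108$. Hence $\Gamma=-0.098+\eta/7\le-\Delta+\eta/7\le S$.

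\medskip\noindent{\sc Case 2: $0.2<\bar\ell\le0.3$.} Here $H+1-b\le-(2-b)(b-1.2)/3.2\le-0.027$. So $\Gamma\le-0.027+\eta/10$. By Lemma~\ref{le:C}(ii),
\[
\frac Q2-C(t)\ge Q\Big(\frac{v^2}8-\frac v{20}\Big)-\varepsilon^2v+0.7\eta(1-v).
\]
For $v\le1/2$, the right side is at least $-Q/200+0.225\eta\ge-0.023+0.225\eta$. For $v\ge1/2$, replace $v^2/8$ by its tangent $0.15v-0.045$. The resulting affine function is at least $0.225\eta$ at $v=1/2$. At $v=1$ it equals $0.055Q-\varepsilon^2\ge-0.02+0.11\eta$. Hence $\Gamma\le S$.

\medskip\noindent{\sc Case 3: $\bar\ell\le0.2$.} Let $\lambda:=(1-b/2)^2\le1/9$. As $H\le b^2/4$, we have $\Gamma\le\lambda+\eta/10$. By Lemma~\ref{le:C}(ii) and $Q\ge2+2\eta$,
\[
\frac Q2-C(t)\ge\frac{(1+\eta)v^2}4+(0.1-0.95\eta)v+0.8\eta.
\]
Minimizing over $v\ge0$ gives
\[
S-\frac\eta{10}\ge0.7\eta-\frac{\big((0.95\eta-0.1)^+\big)^2}{1+\eta}.
\]
The right side is concave in $\eta$. It vanishes at $0$ and exceeds $1/9$ at both $1/6$ and $1.28$. So it is at least $\min\{1/9,\,2\eta/3\}$.

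Since $b\ge2g$, we have $A\ge2(2-b)/b$. Hence $4\lambda\varepsilon/k\le8\lambda\varepsilon/b\le(2-b)\eta\le2\eta/3$. We conclude that
\begin{equation}\label{eq:S}
S\ge\frac\eta{10}+\lambda\min\Big\{1,\frac{4\varepsilon}k\Big\}.
\end{equation}
If $\varepsilon\ge k/4$, then $\Gamma\le S$ and we are done. So let $\varepsilon<k/4$. Then
\begin{equation}\label{eq:lam}
A(k-2\varepsilon)\ge Ab/4\ge1-b/2\ge\lambda.
\end{equation}
If $\varepsilon=0$, then for $t>2$ we have $R(t)\le1+L\le Q+\lambda-Ak\le Q$. As $S\ge0$, we are done again.

It remains to treat $0<\varepsilon<k/4$. Let $c:=k/\varepsilon$ and $\chi(t):=\min\{1,(t-2)^+/(c-2)\}$. By \eqref{eq:rep},
\[
u(c,y)-u(2,y)=(c-2)\int(1-\chi)\,d\pi_y.
\]
For $\ell<1\le h\le2$, we have $u(c,h)\le u(c,\ell)+2$ and $u(2,h)\ge u(2,\ell)$. Hence $\int\chi\,d\pi_\ell\le\int\chi\,d\pi_h+2/(c-2)$. Average over $\ell$ and over $h\le2$:
\[
0\le\frac1{1-\varepsilon}\,\E\int\chi\,d\pi_h-\E\int\chi\,d\pi_\ell+\frac{4\varepsilon}k.
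\]
Add $\lambda$ times this inequality to \eqref{eq:bound}.

The integrand of $\pi_h$ becomes $2V-2+\lambda\chi/(1-\varepsilon)$. It is still nonpositive: $\chi$ vanishes on $[0,2]$, and beyond $2$ we have $2V-2\le-0.21$ and $\lambda/(1-\varepsilon)<0.15$.

The integrand of $\pi_\ell$ becomes $R-\lambda\chi$. It is at most $Q$ on $[0,2]$. For $t\ge2$,
\[
A\min\{\varepsilon t,k\}-\lambda\chi(t)\le Ak-\lambda.
\]
Indeed, this holds for $t\ge c$, it holds at $t=2$ by \eqref{eq:lam}, and the left side is affine in between. By Lemma~\ref{le:R}(ii), $R-\lambda\chi\le Q+\eta/10$ everywhere. Therefore
\[
\frac{\E\,p(X,Y)}{g^2}\le Q+\frac\eta{10}+\frac{4\lambda\varepsilon}k+\frac Q2-S\le\frac{3Q}2,
\]
where the last step is \eqref{eq:S}.\qed

\section*{References}
\begin{description}
\item Bikhchandani, S. and D. Mishra (2022). Rank-preserving multidimensional mechanisms: an equivalence between identical-object and heterogeneous-object models. arXiv:2209.10137.
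\item Cai, Y., N. R. Devanur and S. M. Weinberg (2016). A duality based unified approach to Bayesian mechanism design. {\sl Proceedings of the 48th ACM Symposium on Theory of Computing}.
\item Giannakopoulos, Y. and J. Hahn (2026). On the power of determinism in multi-item auctions. arXiv:2609.35711.
\item Hart, S. and N. Nisan (2017). Approximate revenue maximization with multiple items. {\sl Journal of Economic Theory} 172, 313--347.
\item Huang, Y. (2026). A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973.
\item Kupfer, R. (2016). A note on the ratio of revenues between selling in a bundle and separately. arXiv:1611.09613.
\item Li, X. and A. C.-C. Yao (2013). On revenue maximization for selling multiple independently distributed items. {\sl Proceedings of the National Academy of Sciences} 110, 11232--11237.
\item Pavlov, G. (2011). Optimal mechanism for selling two goods. {\sl The B.E. Journal of Theoretical Economics} 11.
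\end{description}

\end{document}
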